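\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bcK}{\bm{\mathcal{K}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bph}{\bm{\varphi}}
\newcommand{\sA}{\mathsf{A}}
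\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}

\title{Sharp approximations for fully coupled Type-II stochastic Volterra
systems and their optimal controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time discretization of forward--backward stochastic Volterra
systems in which the backward equation is of Type-II and the forward diffusion
coefficient depends on the martingale integrand. These are the optimality
systems of convex control problems for stochastic Volterra integral equations
with controlled diffusion. For kernels of Hurst index $H\in(0,1/2]$, we prove
that the solution has $L^2$-time regularity of order $H$, and that an
Euler--Maruyama scheme has strong order $H$. Consequently, the optimal control
of the discretized problem approximates the optimal control with order $H$, and
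its excess cost is of order $2H$. Neither order can be improved. The
coefficients of the system need only be Lipschitz continuous, so that control
constraints are allowed. We assume neither ellipticity nor smallness of the
coupling or of the horizon.
\end{abstract}

\noindent\textbf{Keywords:} Backward stochastic Volterra integral equations;
fully coupled systems; singular kernels; controlled diffusion; Euler--Maruyama
scheme; $L^2$-time regularity.\\
\textbf{2020 Mathematics Subject Classification}: 60H20; 65C30; 93E20.

\section{Introduction}

Backward stochastic differential equations (BSDEs) first appeared as adjoint
equations in stochastic control (Bismut \cite{Bi73}), and their nonlinear theory
goes back to Pardoux and Peng \cite{PaPe90}. When the controlled system has
memory, their role is taken by the backward stochastic Volterra integral
equations (BSVIEs) of Lin \cite{Li02} and Yong \cite{Yo06}. Control theory needs
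the equations of Type-II,
\begin{equation}\label{typeII}
Y(t)=\Psi(t)+\int_t^TG(t,s,Y(s),Z(t,s),Z(s,t))\rd s-\int_t^TZ(t,s)\rd W(s).
\end{equation}
Their adapted M-solutions \cite{Yo08} are singled out by the condition
\begin{equation}\label{M}
Y(t)=\E[Y(t)]+\int_0^tZ(t,s)\rd W(s).
\end{equation}

To see how \eqref{typeII} arises, consider the minimization of a convex cost
$\E\int_0^Tf(X(t),u(t))\rd t$ over controls $u$ with values in a convex set $U$.
The state solves the stochastic Volterra integral equation (SVIE)
\begin{equation}\label{model}
X(t)=\varphi(t)+\int_0^tK(t,s)\big\{(A_1X(s)+B_1u(s))\rd s
+(A_2X(s)+B_2u(s))\rd W(s)\big\},
\end{equation}
where $W$ is scalar for the moment. The main example is the rough kernel
$K(t,s)=(t-s)^{H-1/2}$ with $0<H<1/2$. By the maximum principle
\cite{Yo08,ShWaYo15}, the adjoint equation is the Type-II BSVIE
\begin{equation}\label{adjoint}
Y(t)=\partial_xf(X(t),u(t))+\int_t^T\big\{A_1^\top K(s,t)^\top Y(s)
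+A_2^\top K(s,t)^\top Z(s,t)\big\}\rd s-\int_t^TZ(t,s)\rd W(s).
\end{equation}
The optimal $u(t)$ minimizes $f(X(t),u)+B_1u\cdot p(t)+B_2u\cdot q(t)$ over $U$,
where
\begin{equation}\label{pq}
p(t)=\E_t\Big[\int_t^TK(s,t)^\top Y(s)\rd s\Big],\qquad
q(t)=\int_t^TK(s,t)^\top Z(s,t)\rd s.
\end{equation}
Eliminating $u$ leads to a \emph{Type-II Hamiltonian system}:
\begin{equation}\label{ham}
\begin{cases}
\displaystyle X(t)=\varphi(t)+\int_0^tK(t,s)\big\{\partial_p\cH(s)\rd s
+\partial_q\cH(s)\rd W(s)\big\},\\[2mm]
Y(t)=\partial_x\cH(t),\quad\text{together with \eqref{M} and \eqref{pq}.}
\end{cases}
\end{equation}
The derivatives of the Hamiltonian $\cH$ are evaluated at
$(t,\Xi(t),X(t),p(t),q(t))$, where we allow for an uncontrolled factor $\Xi$
solving a nonlinear SVIE. If $B_2\ne0$, the forward diffusion coefficient
depends on the martingale integrand $Z$.

Numerical results for BSVIEs have so far concerned the backward equation alone,
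with given data. Bender and Pokalyuk \cite{BePo13} and Wang \cite{WaY18} treated
Type-I equations, whose drivers do not involve $Z(s,t)$. Hamaguchi and Taguchi
\cite{HaTa23} constructed an explicit scheme for \eqref{typeII}. They obtained
strong order $1/2$ for Lipschitz coefficients depending on the solution of a
stochastic differential equation (SDE), and left Volterra forward processes
aside. Diaz-Lozano and Di Nunno \cite{DiDi26} recently obtained rates for
non-Markovian Type-I equations with twice Malliavin differentiable data. For
uncontrolled forward SVIEs the Euler scheme has order $H$, see Richard, Tan and
Yang \cite{RiTaYa21}. These results do not give a rate for the control problem,
because the data of \eqref{adjoint} contain the optimal control, whose regularity
is unknown.

The same difficulty is present without memory. The classical schemes for coupled
forward--backward SDEs \cite{DeMe06,BeZh08} require a diffusion coefficient which
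is independent of $Z$. Reisinger, Stockinger and Zhang proved a posteriori
estimates for monotone fully coupled systems in terms of the path regularity of
the solution \cite{ReStZh24}. They also proved the $1/2$-H\"older regularity of
optimal controls for convex problems with uncontrolled diffusion \cite{ReStZh20}.
With controlled diffusion, rates for the controls are available in unconstrained
linear--quadratic problems, see for instance \cite{WaY21}. For general nonconvex
problems, piecewise constant policies approximate the value with order $1/4$
\cite{JaPiRe19}, improving the order $1/6$ of Krylov \cite{Kr99}. For
linear--quadratic Volterra problems we refer to \cite{AbMiPh21,HaWa24}. We are
not aware of a rate for the discretization of \eqref{ham}. Even for SDEs, we know
of none for optimal controls which act on the diffusion under general convex
costs and constraints.

Our aim is to determine this rate. We assume that $\cH$ is convex in $x$ and
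concave in $(p,q)$, with a Lipschitz gradient, and that the kernels have index
$H\in(0,1/2]$. We prove the following.
\begin{itemize}
\item The solution $w$ of \eqref{ham}, which includes $X$, $Y$, $p$ and $q$,
satisfies
\[
\int_\delta^T\E|w(t)-w(t-\delta)|^2\rd t\le C\delta^{2H}
\]
(see Theorem \ref{thm1}).
\item On every sufficiently fine mesh $\pi$, an Euler--Maruyama scheme $w^\pi$
satisfies $\E\int_0^T|w-w^\pi|^2\rd t\le C|\pi|^{2H}$ (see Theorem \ref{thm2}).
\item For convex control problems such as \eqref{model}, the optimal control
$u^\pi$ of the discretized problem satisfies
\[
\E\int_0^T|u^\pi(t)-u^*(t)|^2\rd t+J(u^\pi)-J(u^*)\le C|\pi|^{2H},
\]
where $J$ is the original cost and $u^*$ its minimizer (see Theorem \ref{thm3}).
In general, no piecewise constant control has a better order (see Proposition
\ref{sharp}).
\end{itemize}
For Lipschitz kernels, and in particular for SDEs, we obtain the orders $1/2$ and
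$1$ without logarithmic loss.

As for BSDEs \cite{Zh04}, the essential step is the regularity of the martingale
part. Here the problem is circular, since the diffusion coefficient $\sigma$ is a
function of $q$, and $q$ inherits the irregularity of $\sigma$. In the absence of
a factor, we break the circle with an identity $q=P\sigma$ for the scheme. The
nonnegative matrix $P(t)$ is the Hessian of the value function in the direction
$K(\cdot,t)$. No third derivatives are available to control the variation of $P$.
However, when the direction is frozen, we obtain the value of a linear--quadratic
problem whose set of controls shrinks as $t$ increases. This value is a
submartingale, so its quadratic variation is bounded, although the state is
infinite-dimensional. The direction $K(\cdot,t)$ is only $H$-H\"older in $t$, and
freezing it on all dyadic scales yields exactly the order $H$.

Several ingredients are classical. The backward part of the scheme is that of
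\cite{HaTa23}. Representations of $Z$ by variational equations are used in
\cite{Zh04,HaTa23}, and the algebraic equation for $Z$ appears in the four step
scheme \cite{MaPrYo94}. Well-posedness is proved by the method of continuation
\cite{HuPe95,PeWu99}. The submartingale property of a linear--quadratic value is
the dynamic programming principle, which Tang \cite{Ta15} used to construct
solutions of stochastic Riccati equations.

Section \ref{sec2} collects notation and inequalities. In Section \ref{sec3} we
prove well-posedness and stability. In Section \ref{sec4} we define the scheme
and bound its error by the $L^2$-time regularity of the solution. Section
\ref{sec5} contains the precise statements of the main results, the regularity
estimate and the proofs. The additional argument needed for $H=1/2$ is given in
the Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

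Let $W$ be a $d$-dimensional Brownian motion with augmented filtration
$(\mathcal F_t)_{t\in[0,T]}$, and let $\E_t=\E[\,\cdot\,|\mathcal F_t]$. Matrices
carry the Frobenius inner product, and $\|\cdot\|_\theta$ is the norm of
$L^\theta(\Omega)$. We write $\LL$ for the space of square integrable
progressively measurable processes on $[0,T]$, whatever their dimension. Its
inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The
constant $C$ depends only on $T$, the dimensions, and the constants $L,H$ of the
assumptions. Further dependence is shown by a subscript.

For a mesh $\pi=\{0=t_0<\dots<t_N=T\}$, put $I_j=[t_j,t_{j+1})$,
$\Delta t_j=t_{j+1}-t_j$, $|\pi|=\max_j\Delta t_j$ and
$\Delta W_j=W(t_{j+1})-W(t_j)$. Let $\tau(t)=t_j$ on $I_j$. A \emph{step process}
is an element of $\LL$ which is constant on each $I_j$; its value $w_j$ there is
$\mathcal F_{t_j}$-measurable. The orthogonal projection onto step processes is
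\[
(\Pi w)_j=\frac1{\Delta t_j}\E_{t_j}\int_{I_j}w(t)\rd t,
\]
and $\mathcal E(w;\pi)=\|w-\Pi w\|^2$ is the modulus of $L^2$-time regularity.

The state $X$ takes values in $\R^n$, and its kernel $K$ in $\R^{n\times m}$. The
pairs $\beta=(b,\sigma)$ and $r=(p,q)$ take values in
$\mathbb B=\R^m\times\R^{m\times d}$. The factor $\Xi$ takes values in $\R^{n_0}$
and may be absent. Its kernel $K^0$ takes values in $\R^{n_0\times m_0}$, and its
coefficients are $\beta^0=(b^0,\sigma^0)$. Bold letters stack the two components:
\[
\bX=(\Xi,X),\quad \bph=(\varphi^0,\varphi),\quad \bb=(b^0,b),\quad
\bs=(\sigma^0,\sigma),\quad \bbe=(\bb,\bs),\quad \bK=\operatorname{diag}(K^0,K).
\]
The following assumption is in force throughout.

\begin{itemize}
\item[$(\mathrm H_K)$] The maps $\bph$ and $\bK$ are deterministic and
measurable, and $\bK(t,s)=0$ for $s\ge t$. There are $H\in(0,1/2]$ and $L\ge1$
such that $|\bph(0)|\le L$, $|\bph(t)-\bph(t')|\le L|t-t'|^H$ and
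\[
\int_0^T|\bK(t,s)-\bK(t',s)|^2\rd s\le L^2|t-t'|^{2H},\qquad
\int_0^T|\bK(t,s)-\bK(t,s')|^2\rd t\le L^2|s-s'|^{2H}
\]
for all $t,t',s,s'\in[0,T]$. If $H=1/2$, then in addition $\bK$ is bounded by $L$
and $L$-Lipschitz on $\{s<t\}$.
\end{itemize}
It holds for $(t-s)^{H-1/2}$, and for every Lipschitz kernel with $H=1/2$.

Put $K_{j\ell}=(\Delta t_j\Delta t_\ell)^{-1}\int_{I_j}\int_{I_\ell}K(t,s)\rd s\rd t$
for $\ell<j$ and $K_{j\ell}=0$ otherwise. Let $K^\pi=K_{j\ell}$ on
$I_j\times I_\ell$. We define operators on $\LL$ by
\[
(\cK\beta)(t)=\int_0^tK(t,s)\{b(s)\rd s+\sigma(s)\rd W(s)\},\qquad
(\cK^\pi\beta)_j=\sum_{\ell<j}K_{j\ell}\{(\Pi b)_\ell\Delta t_\ell
+(\Pi\sigma)_\ell\Delta W_\ell\}.
\]
The operators $\cK^0$, $\cK^{0,\pi}$, $\bcK$ and $\bcK^\pi$ are defined in the
same way. By It\^o's isometry and Fubini's theorem, $\cK^*Y$ is the pair $(p,q)$
given by \eqref{M} and \eqref{pq}. This is the duality principle of \cite{Yo08}.
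Both $\cK^\pi$ and $\cK^{\pi*}$ take values in the step processes.

\subsection{Gronwall-like inequalities}

\begin{lemm}\label{gron}
Let $\kappa=|\bK|$ or $\kappa=|\bK^\pi|$.
\begin{itemize}
\item[(i)] For each $c>0$ there is $\delta_c>0$ with the following property. If
$|\pi|\le\delta_c$, and if a nonnegative $a\in L^\theta(0,T)$,
$\theta\in\{1,\infty\}$, satisfies
\[
a(t)\le a_0(t)+c\int_0^t(1+\kappa(t,s)^2)a(s)\rd s,
\]
then $\|a\|_{L^\theta(0,T)}\le C_c\|a_0\|_{L^\theta(0,T)}$.
\item[(ii)] There are $\lambda,\delta_0>0$, depending only on $L,T,H$, such that
the norms $\|w\|_\pm=\|e^{\pm\lambda\,\cdot}w\|$ satisfy
\[
\|\bcK\bbe\|_-\le\frac1{2L}\|\bbe\|_-,\qquad \|\cK^*Y\|_+\le\frac1{2L}\|Y\|_+.
\]
The same holds for $\bcK^\pi$ and $\cK^{\pi*}$ if $|\pi|\le\delta_0$.
\end{itemize}
\end{lemm}

\begin{proof}
Extend the kernels by zero outside $[0,T]^2$. Since $\bK$ vanishes for $s\ge t$,
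assumption $(\mathrm H_K)$ gives
\begin{equation}\label{loc}
\int_{t-\delta}^t|\bK(t,s)|^2\rd s\le L^2\delta^{2H},\qquad
\int_s^{s+\delta}|\bK(t,s)|^2\rd t\le L^2\delta^{2H}.
\end{equation}
By Jensen's inequality, $\bK^\pi$ satisfies \eqref{loc} with $\delta+2|\pi|$ on
the right-hand sides. Let $|\pi|\le\delta$. The integral of
$e^{-2\lambda(t-s)}(1+\kappa(t,s)^2)\1_{\{s<t\}}$ with respect to either variable
is then at most $\delta+L^2(3\delta)^{2H}+Ce^{-2\lambda\delta}$. We can make this
as small as we wish by choosing first $\delta$ and then $\lambda$. Multiplying
the inequality in (i) by $e^{-2\lambda t}$ and absorbing the integral term proves
(i). For (ii), use
\[
\E|(\bcK\bbe)(t)|^2\le2(1\vee T)\int_0^t\kappa(t,s)^2\,\E|\bbe(s)|^2\rd s.
\]
This also holds for $\bcK^\pi$, because $\Pi$ is a contraction on each cell. The
bound for the adjoint follows by duality.
\end{proof}

\subsection{Quadratic variation inequalities}

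In this subsection the mesh is uniform, $h=T/N$, and $\E_\ell=\E_{t_\ell}$. For a
sequence $M=(M_\ell)_{\ell=0}^{N-1}$ of random variables, define the norm
\[
[M]=\sup\Big\|\Big(|M_{\ell_0}|^2+\sum_k|M_{\ell_{k+1}}-M_{\ell_k}|^2\Big)^{1/2}\Big\|_4,
\]
where the supremum runs over all deterministic sequences $\ell_0<\ell_1<\cdots$.
In particular $\|M_\ell\|_4\le[M]$.

\begin{lemm}\label{sub}
If $M$ is a submartingale and $|M_\ell|\le\E_\ell\zeta$ for all $\ell$, then
$[M]\le C\|\zeta\|_4$.
\end{lemm}

\begin{proof}
Burkholder's square function inequality \cite[Section 3]{Bu73} states that
$[M']\le C\max_\ell\|M'_\ell\|_4$ for martingales and for nonnegative
submartingales. Apply it to $\E_\ell\zeta$ and to $M_\ell+\E_\ell\zeta$.
\end{proof}

The next lemma will handle a direction which moves with time.

\begin{lemm}\label{diag}
Let $\gamma\in(0,1]\setminus\{1/2\}$. Let $M(0),\dots,M(N-1)$ be sequences with
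$[M(0)]\le A$ and $[M(i)-M(i')]\le A|t_i-t_{i'}|^\gamma$ for all $i,i'$. Then,
for $1\le\nu<N$,
\[
\Big\|\Big(h\sum_{\ell=\nu}^{N-1}|M_\ell(\ell)-M_{\ell-\nu}(\ell-\nu)|^2\Big)^{1/2}\Big\|_4
\le C_\gamma A(\nu h)^{\gamma\wedge(1/2)}.
\]
\end{lemm}

\begin{proof}
Put $\delta=\nu h$ and $\mathsf n(x)=\|(h\sum_{\ell\ge\nu}|x_\ell|^2)^{1/2}\|_4$.
By the triangle inequality in $L^2(\Omega)$, $\mathsf n^2$ is subadditive under
any splitting of the indices $\ell$ into groups. Write
$D_\ell M=M_\ell-M_{\ell-\nu}$. Splitting the indices into residue classes modulo
$\nu$ gives
\begin{equation}\label{res}
\mathsf n(DM)^2\le\delta[M]^2.
\end{equation}
Let $a_k=a_k(\ell)$ be the largest multiple of $2^k\nu$ not exceeding $\ell$. Let
$k_0$ be the smallest integer with $2^{k_0}\nu\ge N$, so that $a_{k_0}=0$. Then
\begin{align*}
M_\ell(\ell)-M_{\ell-\nu}(\ell-\nu)
={}&\{M_\ell(\ell)-M_\ell(a_0)\}-\{M_{\ell-\nu}(\ell-\nu)-M_{\ell-\nu}(a_0)\}\\
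&+\sum_{k<k_0}D_\ell\big(M(a_k)-M(a_{k+1})\big)+D_\ell M(0).
\end{align*}
Each of the first two terms has $L^4$-norm at most $A\delta^\gamma$. The last one
has $\mathsf n$-norm at most $A\delta^{1/2}$. For $k<k_0$, the indices split into
at most $2N/(2^k\nu)$ blocks on which $(a_k,a_{k+1})$ is constant, and
$|a_k-a_{k+1}|\le2^k\nu$. Applying \eqref{res} on each block, we bound the square
of the $\mathsf n$-norm of the $k$-th term by
\[
\frac{2N}{2^k\nu}\,\delta A^2(2^k\delta)^{2\gamma}=2T\,2^{-k}A^2(2^k\delta)^{2\gamma}.
\]
It remains to sum $2^{-k/2}(2^k\delta)^\gamma$ over the $k\ge0$ with
$2^k\delta<T$.
\end{proof}

\section{A priori estimates for Type-II Hamiltonian systems}\label{sec3}

Let $F^0(t,\xi)\in\R^{m_0}\times\R^{m_0\times d}$ denote the coefficients of the
factor, and let $\cH(t,\xi,x,r)$ be real-valued. Put
$F=(\partial_x\cH,F^0,\partial_r\cH)$ and $z=(\xi,x,r)$.

\begin{itemize}
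\item[$(\mathrm H_F)$]
\begin{itemize}
\item[(i)] $\cH(t,\xi,\cdot,\cdot)$ is $C^1$, convex in $x\in\R^n$ and concave in
$r\in\mathbb B$;
\item[(ii)] $|F(t,z)-F(t,z')|\le L|z-z'|$;
\item[(iii)] $|F(t,0)|\le L$, and there is a nondecreasing function
$\varrho:[0,T]\to[0,L]$ such that
$|F(t,z)-F(s,z)|\le(\varrho(t)-\varrho(s))^H(1+|z|)$ for $s\le t$.
\end{itemize}
\end{itemize}
Condition (iii) allows for $H$-H\"older dependence on time and for finitely many
jumps.

\begin{defi}
A solution of the Hamiltonian system is a process $w=(\bX,r,Y,\bbe)\in\LL$ such
that
\begin{equation}\label{sys}
\bX=\bph+\bcK\bbe,\qquad r=\cK^*Y,\qquad (Y,\bbe)=F(\cdot,\bX,r).
\end{equation}
\end{defi}
This is \eqref{ham}, supplemented by the equation
$\Xi=\varphi^0+\cK^0F^0(\cdot,\Xi)$. The following lemma covers this system, its
discretization and its linearization.

\begin{lemm}\label{stab}
Let $F$ be a possibly random, progressively measurable map which satisfies (i)
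and (ii) of $(\mathrm H_F)$, with $F(\cdot,0)\in\LL$. For all
$\bph,\eta,g\in\LL$, the system
\begin{equation}\label{forced}
\bX=\bph+\bcK\bbe,\qquad r=\eta+\cK^*Y,\qquad (Y,\bbe)=F(\cdot,\bX,r)+g
\end{equation}
has a unique solution $w\in\LL$. If $w'$ is the solution for $(\bph',\eta',g')$,
then
\begin{equation}\label{stabest}
\|w-w'\|\le C\big(\|\bph-\bph'\|+\|\eta-\eta'\|+\|g-g'\|\big).
\end{equation}
The same holds with $\bcK^\pi,\cK^{\pi*}$ in place of $\bcK,\cK^*$ if
$|\pi|\le\delta_0$.
\end{lemm}

\begin{proof}
We begin with a pointwise inequality. Fix $(\omega,t,\xi)$ and two points with
difference $(\Delta x,\Delta r)$. Let $(d_x,d_r)$ be the corresponding difference
of $(\partial_x\cH,\partial_r\cH)$, and put
$e=d_x\cdot\Delta x-d_r\cdot\Delta r$. We claim that
\begin{equation}\label{cocoer}
e\ge0,\qquad |d_r|\le L|\Delta x|+\sqrt{Le},\qquad |d_x|\le L|\Delta r|+\sqrt{Le}.
\end{equation}
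By mollification we may assume that $\cH$ is $C^2$ in $(x,r)$. Averaging the
Hessian along the segment gives $d_x=\sQ\Delta x+\sA^\top\Delta r$ and
$d_r=\sA\Delta x-\sS\Delta r$. Here $\sQ,\sS$ are symmetric and nonnegative, and
all operator norms are at most $L$. Hence
$e=\Delta x\cdot\sQ\Delta x+\Delta r\cdot\sS\Delta r$, and \eqref{cocoer} follows.

Now let $\Delta$ denote differences between two solutions, and let $D$ be the sum
of the three norms on the right of \eqref{stabest}. The equation for $\Xi$ is
closed, so Lemma \ref{gron} (ii) gives $\|\Delta\Xi\|+\|\Delta\beta^0\|\le CD$.
Thus $\Delta Y=d_x+g_1$ and $\Delta\beta=d_r+g_2$ with $\|g_1\|+\|g_2\|\le CD$,
where $d_x,d_r$ are computed with $\xi=\Xi(t)$. By duality,
$\langle\Delta Y,\Delta X-\Delta\varphi\rangle=\langle\Delta r-\Delta\eta,\Delta\beta\rangle$.
Therefore
\[
\bar e:=\E\int_0^Te\rd t=\langle\Delta Y,\Delta\varphi\rangle
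-\langle\Delta\eta,\Delta\beta\rangle-\langle g_1,\Delta X\rangle
+\langle g_2,\Delta r\rangle\le CD\|\Delta w\|.
\]
By \eqref{cocoer} and Lemma \ref{gron} (ii),
\[
\|\Delta X\|_-\le\tfrac12\|\Delta X\|_-+C(D+\sqrt{\bar e}),\qquad
\|\Delta r\|_+\le\tfrac12\|\Delta r\|_++C(D+\sqrt{\bar e}).
\]
Hence $\|\Delta w\|\le C(D+\sqrt{D\|\Delta w\|})$, which proves \eqref{stabest}.

For existence, note that \eqref{stabest} holds with the same constant for each
map $\vartheta F$, $\vartheta\in[0,1]$. For $\vartheta=0$ the system is explicit.
Suppose that it is solvable for some $\vartheta$ and all $(\bph,\eta,g)$. Map a
pair $(\bX',r')$ to the components $(\bX,r)$ of the solution with
$g+\varepsilon F(\cdot,\bX',r')$ in place of $g$. This is a contraction for
$\varepsilon\le1/(2CL)$, so the system is solvable for $\vartheta+\varepsilon$.
We reach $\vartheta=1$ in finitely many steps.
\end{proof}

The zero process solves \eqref{forced} for $(\bph,\eta,g)=(0,0,-F(\cdot,0))$.
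Hence the solution of \eqref{sys} satisfies
$\|w\|\le C(\|\bph\|+\|F(\cdot,0)\|)$.

\section{Numerical approximations for Type-II Hamiltonian systems}\label{sec4}

Assume $(\mathrm H_F)$ and let $|\pi|\le\delta_0$. The Euler--Maruyama scheme is
the step process $w^\pi=(\bX^\pi,r^\pi,Y^\pi,\bbe^\pi)$ defined by
\begin{equation}\label{EM}
\begin{cases}
\displaystyle\bX^\pi_j=\bph(t_j)+\sum_{\ell<j}\bK_{j\ell}
(\bb^\pi_\ell\Delta t_\ell+\bs^\pi_\ell\Delta W_\ell),\qquad
(Y^\pi_j,\bbe^\pi_j)=F(t_j,\bX^\pi_j,r^\pi_j),\\[2mm]
\displaystyle p^\pi_\ell=\sum_{j>\ell}\Delta t_jK_{j\ell}^\top\E_{t_\ell}[Y^\pi_j],\qquad
q^\pi_\ell=\sum_{j>\ell}\Delta t_jK_{j\ell}^\top
\frac{\E_{t_\ell}[Y^\pi_j\Delta W_\ell^\top]}{\Delta t_\ell}.
\end{cases}
\end{equation}
For the adjoint equation \eqref{adjoint}, the backward part of \eqref{EM} is the
scheme of \cite{HaTa23} with averaged kernels.

The second line of \eqref{EM} says that $r^\pi=\cK^{\pi*}Y^\pi$. Thus \eqref{EM}
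is system \eqref{sys} with the data $\bph\circ\tau$ and $F(\tau(\cdot),\cdot)$ and
the operator $\bcK^\pi$. It has a unique solution by Lemma \ref{stab}. The
construction in that lemma can be carried out in the closed subspace of step
processes whose $j$-th value is a function of $\Delta W_0,\dots,\Delta W_{j-1}$.
Hence $w^\pi$ belongs to this subspace.

\begin{lemm}\label{cons}
The operator norm of $\Pi\bcK\Pi-\bcK^\pi$ is at most $C|\pi|^H$.
\end{lemm}

\begin{proof}
Put $\bK_j(s)=\Delta t_j^{-1}\int_{I_j}\bK(t,s)\rd t$. For a step process $\bbe$,
\begin{equation}\label{defect}
(\Pi\bcK\bbe-\bcK^\pi\bbe)_j=\sum_{\ell<j}\int_{I_\ell}(\bK_j(s)-\bK_{j\ell})
\{\bb_\ell\rd s+\bs_\ell\rd W(s)\}+\int_{I_j}\bK_j(s)\rd s\,\bb_j.
\end{equation}
For $s\in I_\ell$, Jensen's inequality and $(\mathrm H_K)$ give
$\sum_{j>\ell}\Delta t_j|\bK_j(s)-\bK_{j\ell}|^2\le L^2|\pi|^{2H}$. This bounds
the first term by $C|\pi|^H\|\bbe\|$ in $\LL$. By \eqref{loc}, the last integral
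is at most $L|\pi|^{H+1/2}$.
\end{proof}

\begin{prop}\label{cea}
Let $w$ be the solution of \eqref{sys}, and put
\[
\mathcal R(\pi)=\mathcal E(w;\pi)^{1/2}+|\pi|^H
+\big\|(\varrho-\varrho\circ\tau)^H(1+|w|)\big\|.
\]
Then
\[
\|w-w^\pi\|+\|(\bcK-\bcK^\pi)\bbe\|+\|(\cK-\cK^\pi)^*Y\|\le C\mathcal R(\pi).
\]
In particular, $w^\pi\to w$ in $\LL$ as $|\pi|\to0$.
\end{prop}

\begin{proof}
Since $\bcK\bbe=\bX-\bph$ and $\cK^*Y=r$, we have
\begin{align*}
(\bcK-\bcK^\pi)\bbe&=(I-\Pi)(\bX-\bph)+\Pi\bcK(I-\Pi)\bbe+(\Pi\bcK\Pi-\bcK^\pi)\bbe,\\
(\cK-\cK^\pi)^*Y&=(I-\Pi)r+\Pi\cK^*(I-\Pi)Y+(\Pi\cK\Pi-\cK^\pi)^*Y.
\end{align*}
By Lemma \ref{cons}, both have norm at most $C\mathcal R(\pi)$. Now $w$ solves
the discrete version of \eqref{forced}, with coefficient $F(\tau(\cdot),\cdot)$
and with the forcing terms
\[
\bph+(\bcK-\bcK^\pi)\bbe,\qquad (\cK-\cK^\pi)^*Y,\qquad
F(\cdot,\bX,r)-F(\tau(\cdot),\bX,r).
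\]
Those of $w^\pi$ are $(\bph\circ\tau,0,0)$, so \eqref{stabest} gives the estimate.
Finally, $\Pi w\to w$ because bounded continuous adapted processes are dense in
$\LL$. Moreover,
\begin{equation}\label{rho}
\int_0^T(\varrho(t)-\varrho(\tau(t)))\rd t\le L|\pi|,
\end{equation}
so the last term of $\mathcal R(\pi)$ tends to zero by dominated convergence.
\end{proof}

\section{Main results}\label{sec5}

\subsection{Statements of the main results}

The first theorem gives the $L^2$-time regularity of the solution, and the second
the order of the scheme.

\begin{theo}\label{thm1}
Under $(\mathrm H_K)$ and $(\mathrm H_F)$, the unique solution $w$ of \eqref{sys}
satisfies $\E|w(t)|^2\le C$ for a.e.\ $t$, and
\[
\int_\delta^T\E|w(t)-w(t-\delta)|^2\rd t\le C\delta^{2H},\qquad 0<\delta<T.
\]
Moreover, $\mathcal E(w;\pi)\le C|\pi|^{2H}$ for every mesh $\pi$.
\end{theo}

\begin{theo}\label{thm2}
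Under $(\mathrm H_K)$ and $(\mathrm H_F)$, for every mesh with $|\pi|\le\delta_0$,
\[
\E\int_0^T|w(t)-w^\pi(t)|^2\rd t\le C|\pi|^{2H}.
\]
\end{theo}

We turn to control problems. Let $A(t)$ and $B(t)$ be linear maps with values in
$\mathbb B$, so that the control acts on both the drift and the diffusion. For
$u\in\LL$ with values in a set $U$, put
\[
X^u=\varphi+\cK\big[AX^u+Bu+\bar\beta(\cdot,\Xi)\big],\qquad
J(u)=\E\int_0^Tf(t,\Xi(t),X^u(t),u(t))\rd t.
\]
The state equation is uniquely solvable by Lemma \ref{gron} (ii).

\begin{itemize}
\item[$(\mathrm H_f)$] The set $U$ is closed and convex, and contains a point of
norm at most $L$. The function $f$ is measurable, and
$|f(t,\xi,0,0)|\le L(1+|\xi|^2)$. The map $(x,u)\mapsto f(t,\xi,x,u)-|u|^2/(2L)$
is convex and $C^1$. The map
\[
(t,\xi,x,u)\longmapsto\big(F^0(t,\xi),\,A(t)x+B(t)u+\bar\beta(t,\xi),\,
\partial_xf,\,\partial_uf\big)
\]
satisfies (ii) and (iii) of $(\mathrm H_F)$ with $z=(\xi,x,u)$.
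\end{itemize}
The discretized problem is to minimize
$J^\pi(u)=\E\sum_j\Delta t_jf(t_j,\Xi^\pi_j,X_j,u_j)$ over $U$-valued step
processes $u$. Here $\Xi^\pi$ is given by \eqref{EM}, and
\[
X=\varphi\circ\tau+\cK^\pi\big[A(\tau)X+B(\tau)u+\bar\beta(\tau,\Xi^\pi)\big].
\]

\begin{theo}\label{thm3}
Assume $(\mathrm H_K)$ and $(\mathrm H_f)$. There is $\delta_1>0$ such that the
following holds for $|\pi|\le\delta_1$.
\begin{itemize}
\item[(i)] $J$ and $J^\pi$ have unique minimizers $u^*$ and $u^\pi$, and
$\|u^\pi-u^*\|\le C|\pi|^H$.
\item[(ii)] $0\le J(u^\pi)-J(u^*)\le C|\pi|^{2H}$.
\item[(iii)] Suppose also that there is no factor, that $\varphi$ is constant,
and that $A,B,\bar\beta,f$ are constant in $t$ on each cell of $\pi$. Then
$|J^\pi(u^\pi)-J(u^*)|\le C|\pi|^{2H}$.
\end{itemize}
\end{theo}

The orders in (i) and (ii), and hence those in Theorems \ref{thm1} and
\ref{thm2}, are optimal.

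\begin{prop}\label{sharp}
For $H\in(0,1/2]$, consider the scalar problem with $U=\R$ and
\[
X^u(t)=1+\int_0^t(t-s)^{H-1/2}(X^u(s)+u(s))\rd W(s),\qquad
J(u)=\frac12\E\int_0^T(X^u(t)^2+u(t)^2)\rd t.
\]
There is $c>0$ such that every step process $u$ on any mesh with $N$ cells
satisfies
\[
2(J(u)-J(u^*))\ge\|u-u^*\|^2\ge cN^{-2H}.
\]
\end{prop}

\begin{rem}
\begin{itemize}
\item[(i)] Since $K$ is rectangular, the state, the control, the drift and the
diffusion may have different kernels. For $d=1$, take $K=(K_1,K_2,K_3,K_4)$,
$b=(x,u,0,0)$ and $\sigma=(0,0,x,u)$.
\item[(ii)] For $H=1/2$, a terminal cost $f_T(\Xi(T),X(T))$ is also covered, if
$f_T$ is convex in $x$ and has the regularity and growth required of $f$. Extend
the horizon to $T+1$, and extend $\bK$ and $\bph$ by freezing their arguments at
$T$. On $[T,T+1]$, let $F^0,A,B,\bar\beta$ vanish and put $f=f_T+|u|^2/2$. Use
meshes which contain $T$. With $K$ equal to the identity, Theorem \ref{thm3} then
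gives the orders $1/2$ and $1$ for the usual Euler discretization of a convex
control problem for an SDE.
\item[(iii)] The results have the following limits. The proof uses the
Hamiltonian structure, so it does not contain the theorem of \cite{HaTa23}, where
the driver is any Lipschitz function. Condition (ii) of $(\mathrm H_F)$ excludes,
in general, matrices $A,B$ which depend on the factor. Terminal costs are not
treated for singular kernels. As in \cite{HaTa23}, the conditional expectations
in the scheme are taken to be exact.
\end{itemize}
\end{rem}

\subsection{$L^2$-time regularity of $q^\pi$}\label{sec52}

We prove a regularity estimate for the scheme which is uniform in the mesh. In
this subsection the mesh is uniform, with $h=T/N$ so small that all applications
of Lemma \ref{gron} below are justified. We drop the superscript $\pi$ from
$w^\pi$ and write $\E_\ell=\E_{t_\ell}$. Until Theorem \ref{discreg} we assume
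that $F(t,\cdot)$ is $C^1$.

A \emph{curve} is a deterministic sequence $\phi=(\phi_j)_{j=0}^{N-1}$. We put
$\langle\phi,\psi\rangle_h=h\sum_j\phi_j^\top\psi_j$ and
$|\phi|_h^2=h\sum_j|\phi_j|^2$, and use the same notation for random sequences.
Let $\bk_\ell=(\bK_{j\ell})_j$ and $k_\ell=(K_{j\ell})_j$. These vanish for
$j\le\ell$. We have
\begin{equation}\label{dk}
|\bk_\ell|_h\le C,\qquad |\bk_\ell-\bk_{\ell'}|_h\le C|t_\ell-t_{\ell'}|^H,\qquad
h\sum_\ell|\bK_{j\ell}-\bK_{j'\ell}|^2\le C|t_j-t_{j'}|^{2H}.
\end{equation}
Indeed, for the averages of $\bK$ over all cells, this follows from
$(\mathrm H_K)$ and Jensen's inequality. By \eqref{loc}, deleting the diagonal
entry changes a row or a column by at most $Lh^H$ in the norm $|\cdot|_h$.

The influence of the past on the future is contained in the
$\mathcal F_{t_\ell}$-measurable sequence
\[
\Phi^\ell=(\bph(t_j))_j+\sum_{i<\ell}\bk_i(\bb_ih+\bs_i\Delta W_i).
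\]
For an $\R^{n_0+n}$-valued curve $\phi$, consider the system \eqref{EM}
restricted to the indices $j\ge\ell$. In it, $\phi_j$ replaces $\bph(t_j)$ and
the forward sum starts at $\ell$. This is a system of the same kind on
$[t_\ell,T]$, driven by $\Delta W_\ell,\dots,\Delta W_{N-1}$. Call its solution
$w^{\ell,\phi}$. Put $\Gamma_\ell(\phi)_j=\E[Y^{\ell,\phi}_j]$ for $j\ge\ell$, and
$\Gamma_\ell(\phi)_j=0$ for $j<\ell$.

Along $(t_j,\bX_j,r_j)$, define the bounded step processes
\[
\sA^0=\partial_\xi F^0,\quad \sA=\partial_x\partial_r\cH,\quad
\sB=\partial_\xi\partial_r\cH,\quad \sR=\partial_\xi\partial_x\cH,\quad
\sQ=\partial_x^2\cH\ge0,\quad \sS=-\partial_r^2\cH\ge0.
\]
For a curve $\psi=(\psi^0,\psi^1)$ which vanishes for $j<\ell$, we introduce the
\emph{variational system}
\begin{equation}\label{var}
\begin{cases}
\dot\Xi=\psi^0+\cK^{0,\pi}[\sA^0\dot\Xi],\qquad
\dot X=\psi^1+\cK^\pi[\sA\dot X+\sB\dot\Xi-\sS\dot r],\\
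\dot Y=\sQ\dot X+\sR\dot\Xi+\sA^\top\dot r,\qquad \dot r=\cK^{\pi*}\dot Y.
\end{cases}
\end{equation}
These equations are imposed for $j\ge\ell$, and all dotted variables are zero for
$j<\ell$. The system has a random quadratic Hamiltonian, which is convex in
$\dot X$ and concave in $\dot r$. It is therefore uniquely solvable by Lemma
\ref{stab}.

\begin{lemm}\label{flow}
The map $\Gamma_\ell$ satisfies $|\Gamma_\ell(0)|_h\le C$, and is $C$-Lipschitz
and G\^ateaux differentiable. Moreover, for $j\ge\ell$,
\[
\E_\ell[Y_j]=\Gamma_\ell(\Phi^\ell)_j,\qquad
\E_\ell[\dot Y_j]=(D\Gamma_\ell(\Phi^\ell)\psi)_j.
\]
\end{lemm}

\begin{proof}
The bounds follow from Lemma \ref{stab}. Let $\dot w$ solve the variational
system with coefficients evaluated along $w^{\ell,\phi}$. Then
$w^{\ell,\phi}+\varepsilon\dot w$ solves the system for $\phi+\varepsilon\psi$ up
to a forcing term $g$, which is a Taylor remainder of $F$. By dominated
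convergence, $\|g\|=o(\varepsilon)$. Hence \eqref{stabest} shows that $\dot w$ is
the derivative of $w^{\ell,\phi}$ in the direction $\psi$.

The processes in \eqref{EM} and \eqref{var} are functions of the increments. Fix
the values of $\Delta W_0,\dots,\Delta W_{\ell-1}$. By Fubini's theorem, for
almost all such values, $(w_j)_{j\ge\ell}$ solves the restricted system with
$\phi=\Phi^\ell$, and the solution of \eqref{var} solves its variational system.
Both identities follow from uniqueness.
\end{proof}

The key step is to identify $D\Gamma_\ell$ with a submartingale. For an
\emph{arbitrary} curve $\phi=(\phi^0,\phi^1)$ and a $\mathbb B$-valued step
process $v$, define the state $y^{\phi,v}=(\xi,x)$ on the whole horizon by
\begin{equation}\label{LQ}
\xi=\phi^0+\cK^{0,\pi}[\sA^0\xi],\qquad
x=\phi^1+\cK^\pi[\sA x+\sB\xi+\sS^{1/2}v].
\end{equation}
If $(\xi',x')$ is the state for $(\phi',v')$, put
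\[
\cC(\phi,v;\phi',v')=\langle x,\sQ x'\rangle_h+\langle x,\sR\xi'\rangle_h
+\langle x',\sR\xi\rangle_h+\langle v,v'\rangle_h.
\]
This form is symmetric and bilinear. We abbreviate
$\cC(\phi,v)=\cC(\phi,v;\phi,v)$, and do the same for other bilinear forms. Let
$\mathbb U_\ell$ be the space of the step processes $v$ which vanish for
$j<\ell$.

If $\phi^0=0$, then $\xi=0$, and hence $\cC(\phi,v)\ge|v|_h^2$. In particular
$v\mapsto\E\,\cC(\phi,v)$ is strongly convex for every $\phi$. It has a unique
minimizer $v^{\ell,\phi}\in\mathbb U_\ell$, which is linear in $\phi$. The space
$\mathbb U_\ell$ is stable under multiplication by $\1_E$ for
$E\in\mathcal F_{t_\ell}$. Therefore the minimizer is characterized by
\begin{equation}\label{foc}
\E_\ell\,\cC(\phi,v^{\ell,\phi};0,v')=0\qquad\text{for all }v'\in\mathbb U_\ell,
\end{equation}
and it also minimizes $\E_\ell\,\cC(\phi,v)$ almost surely. For
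$\ell=0,\dots,N$, define the symmetric bilinear forms
\[
\cV_\ell(\phi,\psi)=\E_\ell\,\cC(\phi,v^{\ell,\phi};\psi,v^{\ell,\psi}).
\]

\begin{lemm}\label{key}
\begin{itemize}
\item[(i)] For every curve $\phi$, the process $(\cV_\ell(\phi))_\ell$ is a
submartingale. There is a random variable $\zeta$ with
$|\cV_\ell(\phi)|\le\E_\ell\zeta$ for all $\ell$ and $\|\zeta\|_4\le C|\phi|_h^2$.
\item[(ii)] If $\phi$ vanishes for $j<\ell$, then
$|\cV_\ell(\phi)|+\E_\ell|v^{\ell,\phi}|_h^2\le C|\phi|_h^2$ almost surely. If
$\phi^0=0$, then $\cV_\ell(\phi)\ge0$.
\item[(iii)] If $\psi$ and an $\R^n$-valued curve $\chi$ vanish for $j<\ell$,
then $\cV_\ell((0,\chi),\psi)=\langle\chi,D\Gamma_\ell(\Phi^\ell)\psi\rangle_h$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $\mathbb U_{\ell+1}\subset\mathbb U_\ell$, we have
\[
\cV_\ell(\phi)\le\E_\ell\,\cC(\phi,v^{\ell+1,\phi})=\E_\ell\cV_{\ell+1}(\phi).
\]
Write $y=y^{\phi,0}$. For $v\in\mathbb U_\ell$, Lemma \ref{gron} applied to the
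controls $\1_Ev$, $E\in\mathcal F_{t_\ell}$, gives
$\E_\ell|y^{0,v}|_h^2\le C\E_\ell|v|_h^2$. Expanding the cost and using Young's
inequality, we find
\[
\E_\ell\,\cC(\phi,v)\ge\tfrac12\E_\ell|v|_h^2-C\E_\ell|y|_h^2,\qquad
\E_\ell\,\cC(\phi,0)\le C\E_\ell|y|_h^2.
\]
Consequently,
\begin{equation}\label{Vbound}
|\cV_\ell(\phi)|+\E_\ell|v^{\ell,\phi}|_h^2\le C\E_\ell|y|_h^2.
\end{equation}
The Burkholder--Davis--Gundy inequality gives
$\|y_j\|_8^2\le C|\phi_j|^2+Ch\sum_{i<j}|\bK_{ji}|^2\|y_i\|_8^2$. By Lemma
\ref{gron} (i) with $\theta=1$, we get $h\sum_j\|y_j\|_8^2\le C|\phi|_h^2$. This
proves (i) with $\zeta=C|y|_h^2$. If $\phi$ vanishes for $j<\ell$, then
$\1_E\phi$ is adapted for $E\in\mathcal F_{t_\ell}$, and the $L^2$ version of the
same argument gives $\E_\ell|y|_h^2\le C|\phi|_h^2$. Together with \eqref{Vbound}
and the positivity noted above, this proves (ii).

For (iii), take the solution of \eqref{var} and put
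$v=-\sS^{1/2}\dot r\in\mathbb U_\ell$. Then $y^{\psi,v}=(\dot\Xi,\dot X)$. Let
$v'\in\mathbb U_\ell$, and let $(0,x')$ be the state for $((0,\chi),v')$. Since
$\sQ\dot X+\sR\dot\Xi=\dot Y-\sA^\top\dot r$, duality gives
\begin{align*}
\E_\ell\,\cC(\psi,v;(0,\chi),v')
&=\E_\ell\big[\langle x',\dot Y\rangle_h-\langle\sA x'+\sS^{1/2}v',\dot r\rangle_h\big]\\
&=\E_\ell\big\langle x'-\cK^\pi[\sA x'+\sS^{1/2}v'],\dot Y\big\rangle_h
=\E_\ell\langle\chi,\dot Y\rangle_h.
\end{align*}
The choice $\chi=0$ shows, by \eqref{foc}, that $v=v^{\ell,\psi}$. The choice
$v'=v^{\ell,(0,\chi)}$ and Lemma \ref{flow} then give (iii).
\end{proof}

Let $\bk_\ell^a$, $a=1,\dots,m_0+m$, be the columns of $\bk_\ell$. Define an
$m\times(m_0+m)$ matrix $\bP_\ell=(P^0_\ell,P_\ell)$ by
\begin{equation}\label{P}
(\bP_\ell)_{aa'}=\E_\ell\big[\cV_{\ell+1}(\bk_\ell^{m_0+a},\bk_\ell^{a'})\big].
\end{equation}
The curves $\bk_\ell^{m_0+a}$ have no factor component. By Lemma \ref{key} (ii),
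$|\bP_\ell|\le C$, and the $m\times m$ block $P_\ell$ is symmetric and
nonnegative.

\begin{prop}\label{rep}
For every $\ell$,
\[
p_\ell=\langle k_\ell,\Gamma_\ell(\Phi^\ell)\rangle_h,\qquad
q_\ell=P_\ell\sigma_\ell+P^0_\ell\sigma^0_\ell.
\]
Consequently, $|w_\ell|\le C(1+|\bX_\ell|+|\Phi^\ell|_h)$. For $\ell'<\ell$,
\begin{equation}\label{dq}
|q_\ell-q_{\ell'}|\le C\Big\{|\bX_\ell-\bX_{\ell'}|+|p_\ell-p_{\ell'}|
+\big(|\bP_\ell-\bP_{\ell'}|+(\varrho(t_\ell)-\varrho(t_{\ell'}))^H\big)(1+|w_{\ell'}|)\Big\}.
\end{equation}
\end{prop}

\begin{proof}
The formula for $p_\ell$ follows from Lemma \ref{flow}, which also gives
\[
q_\ell=\frac1h\E_\ell\Big[\big\langle k_\ell,\Gamma_{\ell+1}\big(\Phi^\ell
+\bk_\ell(\bb_\ell h+\bs_\ell\Delta W_\ell)\big)\big\rangle_h\,\Delta W_\ell^\top\Big].
\]
The map $\Gamma_{\ell+1}$ is deterministic, Lipschitz and G\^ateaux
differentiable. Gaussian integration by parts and Lemma \ref{key} (iii) therefore
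yield
\[
q_\ell=\E_\ell\big[\langle k_\ell,D\Gamma_{\ell+1}(\Phi^{\ell+1})\bk_\ell\rangle_h\big]\bs_\ell
=\bP_\ell\bs_\ell.
\]

Recall that $\sigma_\ell=\partial_q\cH(t_\ell,\bX_\ell,p_\ell,q_\ell)$, so this is
an implicit equation for $q_\ell$. Let $P,S$ be symmetric nonnegative operators
on $\R^{m\times d}$. Then
\[
(I+PS)^{-1}=I-P^{1/2}(I+P^{1/2}SP^{1/2})^{-1}P^{1/2}S
\]
has operator norm at most $1+\|P\|\|S\|$. We apply this to left multiplication by
$P_\ell$ and to averages $S$ of $-\partial_q^2\cH$ along segments.

First, $\sigma_\ell=\partial_q\cH(t_\ell,\bX_\ell,p_\ell,0)-Sq_\ell$ for such an
$S$. Hence $|q_\ell|\le C(1+|\bX_\ell|+|p_\ell|)$. Since
$|p_\ell|\le C(1+|\Phi^\ell|_h)$, the bound on $w_\ell$ follows. Second,
$\sigma_\ell-\sigma_{\ell'}=-S(q_\ell-q_{\ell'})+\epsilon$ with
\[
\epsilon=\partial_q\cH(t_\ell,\bX_\ell,p_\ell,q_{\ell'})
-\partial_q\cH(t_{\ell'},\bX_{\ell'},p_{\ell'},q_{\ell'}).
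\]
Thus
\[
(I+P_\ell S)(q_\ell-q_{\ell'})=P_\ell\epsilon+P^0_\ell(\sigma^0_\ell-\sigma^0_{\ell'})
+(\bP_\ell-\bP_{\ell'})\bs_{\ell'},
\]
and \eqref{dq} follows from $(\mathrm H_F)$.
\end{proof}

\begin{lemm}\label{mom}
The random variable $\Theta=1+\max_\ell|w_\ell|$ satisfies $\|\Theta\|_4\le C$.
Moreover,
\[
\|\bX_\ell-\bX_{\ell'}\|_2+\|p_\ell-p_{\ell'}\|_2\le C|t_\ell-t_{\ell'}|^H.
\]
\end{lemm}

\begin{proof}
Let $\theta=4/H$. By Proposition \ref{rep} and the Burkholder--Davis--Gundy
inequality, whose constant is the same in every Hilbert space,
\[
\|w_\ell\|_\theta^2\le C+Ch\sum_{i<\ell}(1+|\bK_{\ell i}|^2)\|w_i\|_\theta^2.
\]
These norms are finite by induction, and Lemma \ref{gron} (i) bounds them by $C$.
The Burkholder--Davis--Gundy inequality and \eqref{dk} now give
\[
\|\bX_\ell-\bX_{\ell'}\|_\theta\le C|t_\ell-t_{\ell'}|^H,\qquad
\big\||\Phi^\ell-\Phi^{\ell'}|_h\big\|_\theta\le C|t_\ell-t_{\ell'}|^{1/2}.
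\]
Since $\theta H>1$, Kolmogorov's criterion, applied to the linear interpolations,
bounds $\max_\ell(|\bX_\ell|+|\Phi^\ell|_h)$ in $L^\theta$. Hence
$\|\Theta\|_4\le C$.

Let $\ell'<\ell$. The variable $\langle k_\ell,\Gamma_\ell(\Phi^{\ell'})\rangle_h$
is $\mathcal F_{t_{\ell'}}$-measurable, so
\[
\|p_\ell-\E_{\ell'}p_\ell\|_2\le
\big\|\langle k_\ell,\Gamma_\ell(\Phi^\ell)-\Gamma_\ell(\Phi^{\ell'})\rangle_h\big\|_2
\le C|t_\ell-t_{\ell'}|^{1/2}.
\]
Finally, $\E_{\ell'}p_\ell-p_{\ell'}=\E_{\ell'}\langle k_\ell-k_{\ell'},Y\rangle_h$
has $L^2$-norm at most $C|t_\ell-t_{\ell'}|^H$ by \eqref{dk}.
\end{proof}

\begin{lemm}\label{Preg}
For $1\le\nu<N$,
\[
\Big\|\Big(h\sum_{\ell=\nu}^{N-1}|\bP_\ell-\bP_{\ell-\nu}|^2\Big)^{1/2}\Big\|_4\le C(\nu h)^H.
\]
\end{lemm}

\begin{proof}
Let $H<1/2$; the case $H=1/2$ is treated in the Appendix. Put
$\mathcal W_\ell(\phi,\psi)=\E_\ell\cV_{\ell+1}(\phi,\psi)$. By Lemma \ref{key}
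(i), $\mathcal W(\phi)$ is a submartingale with
$|\mathcal W_\ell(\phi)|\le\E_\ell\zeta$. Lemma \ref{sub} gives
$[\mathcal W(\phi)]\le C|\phi|_h^2$. By polarization and homogeneity,
\[
[\mathcal W(\phi,\psi)]\le C|\phi|_h|\psi|_h\qquad\text{for all curves }\phi,\psi.
\]
Fix $a,a'$ and let $M(i)=\mathcal W(\bk_i^{m_0+a},\bk_i^{a'})$. By bilinearity and
\eqref{dk}, we have $[M(0)]\le C$ and $[M(i)-M(i')]\le C|t_i-t_{i'}|^H$. Since
$M_\ell(\ell)=(\bP_\ell)_{aa'}$, Lemma \ref{diag} with $\gamma=H$ completes the
proof.
\end{proof}

We can now estimate the regularity of the scheme, and remove the assumption that
$F$ is $C^1$.

\begin{theo}\label{discreg}
Under $(\mathrm H_K)$ and $(\mathrm H_F)$, for all sufficiently large $N$ and
$1\le\nu<N$,
\[
\max_\ell\E|w^\pi_\ell|^2\le C,\qquad
h\sum_{\ell=\nu}^{N-1}\E|w^\pi_\ell-w^\pi_{\ell-\nu}|^2\le C(\nu h)^{2H}.
\]
\end{theo}

\begin{proof}
Suppose first that $F(t,\cdot)$ is $C^1$. The first bound, and the second one for
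$\bX$ and $p$, follow from Lemma \ref{mom}. Since
$h\sum_\ell(\varrho(t_\ell)-\varrho(t_{\ell-\nu}))\le L\nu h$ and $2H\le1$,
Jensen's inequality gives
\[
h\sum_\ell(\varrho(t_\ell)-\varrho(t_{\ell-\nu}))^{2H}\le C(\nu h)^{2H}.
\]
By the Cauchy--Schwarz inequality and Lemmas \ref{mom} and \ref{Preg},
\[
\E\Big[\Theta^2\,h\sum_\ell|\bP_\ell-\bP_{\ell-\nu}|^2\Big]\le C(\nu h)^{2H}.
\]
Inserting these bounds into \eqref{dq} gives the estimate for $q$. The estimate
for $(Y,\bbe)=F(\tau,\bX,r)$ then follows from $(\mathrm H_F)$.

In general, normalize $\cH(t,\xi,0,0)=0$, which does not change $F$, and mollify
$\cH$ and $F^0$ in the space variables at scale $\varepsilon\le1$. The resulting
map $F^\varepsilon$ satisfies $(\mathrm H_F)$ with constants independent of
$\varepsilon$, and $|F^\varepsilon-F|\le L\varepsilon$. By Lemma \ref{stab}, the
corresponding schemes converge to $w^\pi$ as $\varepsilon\to0$, for fixed $N$.
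The estimates pass to the limit.
\end{proof}

It remains to deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and uniqueness follow from Lemma \ref{stab}. By Proposition \ref{cea},
the schemes on uniform meshes converge to $w$ in $\LL$. Apply Theorem
\ref{discreg} with $\nu=\lceil\delta/h\rceil$ and let $N\to\infty$. Since
translations are continuous in $L^2$, we obtain the first two assertions.

Put $w(t)=0$ for $t<0$. Then $\int_0^T\E|w(t)-w(t-\delta)|^2\rd t\le C\delta^{2H}$
for all $\delta\le2T$. For an arbitrary mesh, the variables
$\bar w_j=|\pi|^{-1}\int_{t_j-|\pi|}^{t_j}w(s)\rd s$ define a step process. By
Jensen's inequality,
\[
\mathcal E(w;\pi)\le\|w-\bar w\|^2\le\frac1{|\pi|}\int_0^{2|\pi|}\!\!\int_0^T
\E|w(t)-w(t-\delta)|^2\rd t\rd\delta\le C|\pi|^{2H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, \eqref{rho} and Jensen's inequality,
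$\mathcal R(\pi)\le C|\pi|^H$. Apply Proposition \ref{cea}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define
\[
\cH(t,\xi,x,r)=\min_{u\in U}\big\{f(t,\xi,x,u)+(A(t)x+B(t)u+\bar\beta(t,\xi))\cdot r\big\}.
\]
This function is concave in $r$. It is convex in $x$, because the expression in
braces is jointly convex in $(x,u)$. The unique minimizer $\hat u(t,\xi,x,r)$ is
characterized by
\begin{equation}\label{VI}
\big(\partial_uf(t,\xi,x,\hat u)+B(t)^\top r\big)\cdot(u-\hat u)\ge0,\qquad u\in U.
\end{equation}
Adding two such inequalities and using strong convexity, we see that $\hat u$
satisfies (ii) and (iii) of $(\mathrm H_F)$ with larger constants. By the
envelope theorem,
\[
\partial_x\cH=\partial_xf(t,\xi,x,\hat u)+A^\top r,\qquad
\partial_r\cH=Ax+B\hat u+\bar\beta.
\]
Thus $(\mathrm H_F)$ holds with a larger $L$, and we let $\delta_1$ be the
corresponding $\delta_0$. Put $u^*=\hat u(\cdot,\bX,r)$ and
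$u^\pi=\hat u(\tau,\bX^\pi,r^\pi)$. Then $X=X^{u^*}$.

(i) Let $g^*=\partial_uf(\cdot,\bX,u^*)+B^\top r$. For an admissible $u$, put
$\Delta u=u-u^*$ and $\Delta X=X^u-X$. Then $\Delta X=\cK[A\Delta X+B\Delta u]$,
so that $\|\Delta X\|\le C\|\Delta u\|$. By duality,
\[
\langle\partial_xf(\cdot,\bX,u^*),\Delta X\rangle=\langle Y-A^\top r,\Delta X\rangle
=\langle B^\top r,\Delta u\rangle.
\]
The convexity of $f$ and the Lipschitz continuity of its gradient therefore give
\begin{equation}\label{expand}
\frac1{2L}\|\Delta u\|^2\le J(u)-J(u^*)-\langle g^*,\Delta u\rangle\le C\|\Delta u\|^2.
\end{equation}
By \eqref{VI}, $\langle g^*,\Delta u\rangle\ge0$, so $u^*$ is the unique
minimizer of $J$. The same argument with $\cK^\pi$ shows that $u^\pi$ is the
unique minimizer of $J^\pi$. The error bound follows from Theorems \ref{thm1} and
\ref{thm2}, \eqref{rho} and the regularity of $\hat u$.

(ii) Let $g^\pi=\partial_uf(\tau,\bX^\pi,u^\pi)+B(\tau)^\top r^\pi$. As in (i),
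$\|g^*-g^\pi\|\le C|\pi|^H$. By \eqref{VI}, $g^\pi\cdot(u^\pi-u^*)\le0$. Hence
\[
\langle g^*,u^\pi-u^*\rangle\le\langle g^*-g^\pi,u^\pi-u^*\rangle\le C|\pi|^{2H},
\]
and (ii) follows from \eqref{expand}.

(iii) We have $J(u^*)=\E\int_0^T\cH(t,X,r)\rd t-\langle\beta,r\rangle$. The same
formula, with the same $\cH$, gives $J^\pi(u^\pi)$ in terms of $w^\pi$. Since
$\cH$ has a Lipschitz gradient, the trapezoidal rule and Theorem \ref{thm2} yield
\[
J(u^*)-J^\pi(u^\pi)=\tfrac12\langle Y+Y^\pi,X-X^\pi\rangle
+\tfrac12\langle\beta+\beta^\pi,r-r^\pi\rangle
-\langle\beta,r\rangle+\langle\beta^\pi,r^\pi\rangle+O(|\pi|^{2H}).
\]
Put $\mathcal D=\cK-\cK^\pi$, and insert $X-X^\pi=\cK\beta-\cK^\pi\beta^\pi$,
$r=\cK^*Y$ and $r^\pi=\cK^{\pi*}Y^\pi$. The first four terms on the right then
add up to
\[
\tfrac12\langle Y^\pi,\mathcal D\beta\rangle+\tfrac12\langle Y,\mathcal D\beta^\pi\rangle
=\langle Y^\pi,\mathcal D\beta^\pi\rangle
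+\tfrac12\langle\mathcal D^*Y^\pi,\beta-\beta^\pi\rangle
+\tfrac12\langle Y-Y^\pi,\mathcal D\beta^\pi\rangle.
\]
By Proposition \ref{cea} and Theorem \ref{thm2},
$\|\mathcal D^*Y^\pi\|+\|\mathcal D\beta^\pi\|\le C|\pi|^H$. So the last two terms
are $O(|\pi|^{2H})$. We compute $\langle Y^\pi,\mathcal D\beta^\pi\rangle$ from
\eqref{defect}. The function $K_j(\cdot)-K_{j\ell}$ has mean zero on $I_\ell$.
Thus its Lebesgue integral vanishes, and its Wiener integrals are centered and
independent of all the increments. As $Y^\pi$ and $\sigma^\pi$ are functions of
the increments, only the last term of \eqref{defect} contributes. It is
$O(|\pi|^{H+1/2})$, and $H+1/2\ge2H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $K(t,s)=(t-s)^{H-1/2}$. The equation
\[
P(s)=\int_s^TK(t,s)^2\Big(1+\frac{P(t)}{1+P(t)}\Big)\rd t
\]
has a bounded nonnegative solution, by contraction in an exponentially weighted
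supremum norm. It is bounded away from zero on $[0,T/2]$. By It\^o's isometry,
\[
\E[X^u(t)^2]=1+\int_0^tK(t,s)^2\,\E[(X^u(s)+u(s))^2]\rd s.
\]
Multiply by $1+P(t)/(1+P(t))$, integrate, and complete the square. This gives
\[
2J(u)=\int_0^T\Big(1+\frac P{1+P}\Big)\rd t
+\E\int_0^T(1+P)\Big(u+\frac P{1+P}X^u\Big)^2\rd t.
\]
Hence $u^*=-PX/(1+P)$, where $X(t)=1+\int_0^tK(t,s)(1+P(s))^{-1}X(s)\rd W(s)$.
Since $\E[X(s)^2]\ge1$, for $t\le T/2$ and every step process $u$ we have
\[
\E|u^*(t)-u(t)|^2\ge\E|u^*(t)-\E_{\tau(t)}u^*(t)|^2\ge c(t-\tau(t))^{2H}.
\]
By Jensen's inequality, $\int_0^{T/2}(t-\tau(t))^{2H}\rd t\ge cN^{-2H}$. The
first inequality of the proposition holds because $J(u)-\frac12\|u\|^2$ is
convex.
\end{proof}

\appendix
\section{Appendix: Lipschitz kernels}

We prove Lemma \ref{Preg} for $H=1/2$, in the setting of Section \ref{sec52}. The
preceding argument would lose a logarithm, because the curves $\bk_\ell$ jump at
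the diagonal. We remove the jump by considering only the future part of each
curve. The resulting forms are submartingales up to an error term, for which we
use the next lemma.

\begin{lemm}\label{bmo}
Let $M$ be adapted with $|M_\ell|\le A$. Suppose that
$M_\ell\le\E_\ell[M_{\ell+1}+\epsilon_\ell]$, where $\epsilon_\ell\ge0$ and
$\E_i\sum_{\ell\ge i}\epsilon_\ell\le B$ for all $i$. Then, for every
deterministic sequence $\ell_0<\ell_1<\cdots$,
\[
\E_{\ell_0}\sum_k|M_{\ell_{k+1}}-M_{\ell_k}|^2\le4A^2+4AB.
\]
Moreover, $[M]\le C(A+B)$.
\end{lemm}

\begin{proof}
Put $y_k=M_{\ell_k}+A\in[0,2A]$ and $x_k=(y_{k+1}-y_k)^2$. Then
\[
x_k=y_{k+1}^2-y_k^2+2y_k(y_k-y_{k+1}),\qquad
\E_{\ell_k}[y_k-y_{k+1}]\le\E_{\ell_k}\sum_{\ell_k\le\ell<\ell_{k+1}}\epsilon_\ell.
\]
Summation gives the first bound. We apply it also to the tails of the sequence.
Since $x_k\le4A^2$,
\[
\E\Big(\sum_kx_k\Big)^2\le2\sum_k\E\Big[x_k\Big(x_k+\E_{\ell_{k+1}}\sum_{k'>k}x_{k'}\Big)\Big]
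\le2(8A^2+4AB)(4A^2+4AB).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Preg} for $H=1/2$]
Extend $\bK$ from $\{s<t\}$ to a Lipschitz function on $[0,T]^2$. Let
$(\tilde\bk_\ell)_j$ be the average of the extension over $I_j\times I_\ell$. Then
$\tilde\bk_\ell$ and $\bk_\ell$ agree for $j>\ell$, and
\begin{equation}\label{ktilde}
|\tilde\bk_\ell|_h\le C,\qquad |\tilde\bk_\ell-\tilde\bk_{\ell'}|_h\le C|t_\ell-t_{\ell'}|.
\end{equation}
Put
\[
\cQ_\ell(\phi,\psi)=\cV_\ell(\phi\1_{\{j\ge\ell\}},\psi\1_{\{j\ge\ell\}}),\qquad
\Delta_\ell\cQ=\cQ_{\ell+1}-\cQ_\ell.
\]
By Lemma \ref{key} (ii), $|\cQ_\ell(\phi,\psi)|\le C|\phi|_h|\psi|_h$. Let
$\Lambda$ be the smallest constant such that
\[
\E_i\sum_{\ell\ge i}|\Delta_\ell\cQ(\phi,\psi)|^2\le\Lambda|\phi|_h^2|\psi|_h^2
\qquad\text{a.s., for all }i,\phi,\psi.
\]
It is finite since $N$ is finite. We show that $\Lambda\le C$.

Fix $\phi$ with $|\phi|_h\le1$. Start \eqref{LQ} from $\phi\1_{\{j\ge\ell\}}$, and
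use a control in $\mathbb U_{\ell+1}$. The cost of the step $\ell$ is at most
$Ch|\phi_\ell|^2$. The later states are those obtained from the initial curve
$(\phi+\bk_\ell\mu)\1_{\{j>\ell\}}$, where
\[
\mu=\bb'h+\bs'\Delta W_\ell,\qquad |\bb'|+|\bs'|\le C|\phi_\ell|,
\]
with $\mathcal F_{t_\ell}$-measurable $\bb',\bs'$. Choose the control
\[
v^{\ell+1,\phi\1_{\{j>\ell\}}}+\sum_a\mu^av^{\ell+1,\bk_\ell^a},
\]
which is square integrable by Lemma \ref{key} (ii). By linearity of the state
equation,
\[
\cQ_\ell(\phi)\le Ch|\phi_\ell|^2+\E_\ell\Big[\cQ_{\ell+1}(\phi)
+2\sum_a\mu^a\cQ_{\ell+1}(\phi,\tilde\bk_\ell^a)
+\sum_{a,a'}\mu^a\mu^{a'}\cQ_{\ell+1}(\tilde\bk_\ell^a,\tilde\bk_\ell^{a'})\Big].
\]
In the term which is linear in $\Delta W_\ell$, we may replace $\cQ_{\ell+1}$ by
$\Delta_\ell\cQ$, because $\cQ_\ell$ is $\mathcal F_{t_\ell}$-measurable. Hence
$\cQ_\ell(\phi)\le\E_\ell\cQ_{\ell+1}(\phi)+\epsilon_\ell$ with
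\[
\epsilon_\ell=Ch(|\phi_\ell|+|\phi_\ell|^2)
+C\sqrt h\,|\phi_\ell|\sum_a\big(\E_\ell|\Delta_\ell\cQ(\phi,\tilde\bk_\ell^a)|^2\big)^{1/2}.
\]
Write $\tilde\bk_\ell=\tilde\bk_0+\sum_{k<\ell}(\tilde\bk_{k+1}-\tilde\bk_k)$. By
Minkowski's inequality and \eqref{ktilde},
\[
\Big(\E_i\sum_{\ell\ge i}|\Delta_\ell\cQ(\phi,\tilde\bk_\ell^a)|^2\Big)^{1/2}
\le\sqrt\Lambda\Big(|\tilde\bk_0|_h+\sum_k|\tilde\bk_{k+1}-\tilde\bk_k|_h\Big)
\le C\sqrt\Lambda.
\]
The Cauchy--Schwarz inequality then gives
$\E_i\sum_{\ell\ge i}\epsilon_\ell\le C(1+\sqrt\Lambda)$. By the first bound of
Lemma \ref{bmo} and polarization, $\Lambda\le C(1+\sqrt\Lambda)$. Thus
$\Lambda\le C$.

Now put $\mathcal P_\ell(\phi,\psi)=\E_\ell\cQ_{\ell+1}(\phi,\psi)$. For
$|\phi|_h\le1$, we have
\[
\mathcal P_\ell(\phi)\le\E_\ell[\mathcal P_{\ell+1}(\phi)+\epsilon_{\ell+1}].
\]
Lemma \ref{bmo} and polarization give
$[\mathcal P(\phi,\psi)]\le C|\phi|_h|\psi|_h$ for all curves. By \eqref{ktilde},
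the sequences $M(i)=\mathcal P(\tilde\bk_i^{m_0+a},\tilde\bk_i^{a'})$ satisfy the
assumptions of Lemma \ref{diag} with $\gamma=1$. Since
$M_\ell(\ell)=(\bP_\ell)_{aa'}$ by \eqref{P}, that lemma yields the bound
$C(\nu h)^{1/2}$.
\end{proof}

\end{document}
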